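\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{csthm}{Chirka--Sadullaev Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}

\title[Singularities of multivalued functions]
{Hartogs' theorem on singularities for multivalued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32D15, 32D10; Secondary 32D26, 26E10}
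\keywords{Cross theorem, branch point, Riemann domain, Gevrey class.}

\begin{document}

\begin{abstract}
Let $f(z,w)$ be holomorphic near $A\times B$, where $A\subset\R^n$ is open and $B$ is a disc. Suppose that each slice $f(a,\cdot)$ can be continued along all paths in a larger disc that avoid one singular point $\varphi(a)$. If the continuations are single-valued, then $\varphi$ is known to be real analytic. We determine what happens when arbitrary branching is allowed: a continuous function $\varphi$ occurs locally if and only if it is in the Gevrey class of order $2$. In the boundary setting of Gonchar's theorem, the functions that occur are exactly the sums of such a Gevrey function and a boundary value of a holomorphic function.
\end{abstract}
\maketitle

\section{Introduction}

Gonchar's boundary cross theorem \cite{go}, and its generalization to complex manifolds by Pflug and Nguy\^en \cite{pn1}, concern functions whose slices over an edge $A$ are holomorphic on a fixed domain. The next question, Problem 2 of the survey \cite{ng}, is what happens when the slices have singularities. The known answers rest on a phenomenon discovered by Hartogs \cite{ha} and developed by Oka \cite{ok} and Nishino \cite{ni}: small singular sets move analytically. The following form of it is proved in \cite{cs}.

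\begin{csthm}
Let $D\subset\C^n$ be a domain, $A\subset D$ a nonpluripolar set, $B\subset\C$ a disc, and $f\in\cO(D\times B)$. Suppose that for every $a\in A$ the function $f(a,\cdot)$ extends holomorphically to the complement of a finite subset of $\C$. Then $f$ extends holomorphically to the complement of a proper analytic subset of $D\times\C$.
\end{csthm}

Imomkulov and Khujamov \cite{ik} and Imomkulov \cite{im} proved versions with $A\subset\partial D$. These results underlie the cross theorems with singularities \cite{jp2,pn2,np}; see also the survey \cite{sa}.

In all these theorems the slices are single-valued. Analytic continuation around a singular point, however, usually produces new branches. If there are finitely many, one can pass to their symmetric functions. If there are infinitely many, there is no such reduction. This is the usual situation for Borel transforms of divergent series \cite{sau}.

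The aim of this paper is to find the law that governs the motion of an isolated singular point with arbitrary monodromy, both over a real edge and over a boundary edge as in Gonchar's theorem. There are two conclusions.

First, analyticity fails. There is a holomorphic function whose slices, for small real $a$, continue along all paths in $\C\setminus\{0,\varphi(a)\}$ and have a branch point at
\[
\varphi(a)=1\quad(a\le0),\qquad \varphi(a)=1+e^{-1/a}\quad(a>0).
\]

Second, a precise amount of rigidity survives. The singular point always moves in the Gevrey class of order $2$, and every motion in this class occurs locally. For instance, $e^{-1/a}$ cannot be replaced above by $e^{-1/\sqrt a}$. To our knowledge, neither the failure of analyticity nor any regularity of $\varphi$ was known in this setting. We do not treat measurable edges or non-isolated singularities.

The proofs use the continuity principle in a Riemann domain, the theorems of Nehari and Bonsall on the distance to $H^\infty$, and Dyn'kin's description of Gevrey classes by the decay of $\dbar$ \cite{dy}. The idea of extracting holomorphic functions from subharmonic support functions comes from the theory of hulls with convex fibers \cite{aw}.

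\section{Statement of the main result and outline of the proof}

We write $\Delta(c,r)$ for the open disc with center $c$ and radius $r$, $E:=\Delta(0,1)$, and $z=x+iy$.

\subsection{Gevrey functions}
For an open set $A\subset\R^n$, let $\cG^2(A)$ be the class of smooth functions $\varphi:A\to\C$ such that, on each compact subset of $A$,
\[
|\partial^\alpha\varphi|\le C^{|\alpha|+1}(|\alpha|!)^2\qquad\text{for all }\alpha,
\]
with $C$ depending on the compact set. For $n=1$, let $\cG^2_+(A)$ be the class of functions that can be written near each $a\in A$ as $\psi+g$. Here $g$ is of class $\cG^2$, and $\psi$ is continuous on a closed upper half-disc centered at $a$ and holomorphic in its interior.

\subsection{Crosses with a branch point}
Let $B\subset G\subset\C$ be discs. We consider two kinds of edge.
\begin{itemize}
\item \emph{Real case:} $A\subset\R^n$ is a domain and $D$ is an open neighborhood of $A$ in $\C^n$.
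\item \emph{Boundary case:} $A\subset\R$ is an open interval and $D=U\cap\{y>0\}$, where $U$ is an open neighborhood of $A$ in $\C$.
\end{itemize}

\begin{defi}\label{def}
Let $\varphi:A\to G\setminus B$ be continuous. A function $f$ is \emph{continuable off $\varphi$} if:
\begin{itemize}
\item[(i)] $f$ is continuous on $(D\cup A)\times B$ and holomorphic on $D\times B$;
\item[(ii)] for every $a\in A$, the function $f(a,\cdot)$ has an analytic continuation along every path in $G\setminus\{\varphi(a)\}$ starting in $B$;
\item[(iii)] in the boundary case, the function that these continuations define on the universal covering of $\{(a,w)\in A\times G: w\ne\varphi(a)\}$ is locally bounded.
\end{itemize}
A point $a\in A$ is \emph{regular} if $f(a,\cdot)$ extends holomorphically to $G$, and \emph{singular} otherwise.
\end{defi}

By the identity theorem, $a$ is regular as soon as one branch of $f(a,\cdot)$ extends holomorphically across $\varphi(a)$.

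The boundary case includes Gonchar's setting. An open arc in the boundary of a Jordan domain is reduced to an interval by a conformal map. If holomorphy in $z$ is known only for $w$ in an arc of $\partial G$, and $f$ is continuous on the cross, then Gonchar's theorem supplies a disc $B$ as in (i) after $A$ and $D$ are shrunk.

\subsection{Statement of the main result and an outline of its proof}

\begin{mainthm}
{\rm 1)} Let $f$ be continuable off $\varphi$, and suppose that at least one point of $A$ is singular. Then $\varphi\in\cG^2(A)$ in the real case, and $\varphi\in\cG^2_+(A)$ in the boundary case.

{\rm 2)} Conversely, let $\varphi\in\cG^2(A)$ in the real case, or $\varphi\in\cG^2_+(A)$ in the boundary case, and let $a_0\in A$. After shrinking $A$ and $D$ around $a_0$, there are discs $B\subset G$ and a function $f$, continuable off $\varphi$, for which every point of $A$ is singular.
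\end{mainthm}

Nothing is assumed about the growth of $f$ at the singular point or from sheet to sheet. Since $G$ may be small, Part 1) applies to an isolated singular point on any sheet, whatever other singularities the slices have. Over a real edge, the continuity of $\varphi$ can essentially be dropped.

\begin{theorem}\label{nocont}
In the real case, let $f\in\cO(D\times B)$ and let $\varphi:A\to G\setminus B$ be an arbitrary function. Suppose that {\rm (ii)} of Definition \ref{def} holds and that every point of $A$ is singular. Then $\varphi\in\cG^2(A\setminus P)$ for some relatively closed pluripolar set $P\subset A$.
\end{theorem}

The proof has two parts. In Section 4 we show that $\varphi$ can be approximated by a holomorphic function $\psi$ with error $|e^\zeta|$, for a large family of holomorphic functions $\zeta$. To do so we deform the graphs $w=\psi(z)+e^{\zeta(z)+\tau}$ inside the domain of existence of $f$, towards the singular point. The maximum principle keeps the graphs in this domain. The presence of a singularity allows us to halve the error at each stage, so that the deformation can go on.

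Only finitely many sheets are available away from the edge. Hence $\im\zeta$ must stay bounded there, and this is the source of the exponent $2$. The choice $\zeta=-i/(2(z+it))$ gives an error $e^{-c/t}$ on an interval of length $t$.

In Section 5 we thicken the family of universal coverings of $\C\setminus\{0,\varphi(a)\}$ to a Stein Riemann domain. Section 6 combines the two parts.

\section{Preparatory results}

\subsection{Distance to the disc algebra}
For a Jordan domain $\Omega$, let $\cA(\Omega)$ be the space of functions continuous on $\overline\Omega$ and holomorphic in $\Omega$, with the sup-norm $\|\cdot\|$. Let $\mu_z$ be the harmonic measure on $\partial\Omega$ at $z$.

\begin{lem}\label{nehari}
There is an absolute constant $C_0\ge1$ with the following property. Let $c$ be continuous on $\partial\Omega$, let $\kappa>0$, and suppose that
\[
\Big|\int cg\,d\mu_z\Big|\le\kappa\|g\|
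\]
whenever $z\in\Omega$, $g\in\cA(\Omega)$ and $g(z)=0$. Then there is $h\in\cA(\Omega)$ with $|c-h|\le C_0\kappa$ on $\partial\Omega$.
\end{lem}

\begin{proof}
We may take $\Omega=E$. Put $d:=\dist(c,H^\infty)$. Since $c$ is continuous, $d=\dist(c,\cA(E))$; see \cite[Ch.~IV]{ga}. By Nehari's theorem \cite{ne}, $d$ is the norm of the Hankel operator with symbol $c$. By Bonsall's theorem \cite{bo}, this norm can be tested on normalized reproducing kernels, up to an absolute constant. In other words,
\begin{equation}\label{bons}
d\le C\sup_{z\in E}\dist_{L^2(\mu_z)}(c,H^2).
\end{equation}
By M\"obius invariance it suffices to estimate the distance for $z=0$. It is the supremum of $|\int cg\,d\mu_0|$ over $g\in H^2$ with $g(0)=0$ and $\|g\|_2\le1$.

We use the standard truncation by an outer function. For $N>0$ put $v:=\log^+(|g|/N)$ and $O:=e^{-v-i\tilde v}$, where $\tilde v$ is the conjugate function. Then $\|gO\|_\infty\le N$, and
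\[
\|g(1-O)\|_1\le\|v+i\tilde v\|_2\le\sqrt2\,\|v\|_2\le\sqrt2/N .
\]
Both $gO$ and $g(1-O)$ vanish at $0$, and the hypothesis extends to $H^\infty$ by dilation. Hence $|\int cg\,d\mu_0|\le\kappa N+\sqrt2\,d/N$. Optimizing in $N$ and using \eqref{bons}, we get $d\le3C\sqrt{\kappa d}$, that is, $d\le9C^2\kappa$.
\end{proof}

We fix once and for all
\begin{gather*}
\eta:=\frac1{2000\,C_0},\qquad\delta:=\eta^2,\\
S:=\{\tau\in\C:\ \log\delta<\re\tau<3,\ |\im\tau|<15\}.
\end{gather*}

\subsection{Domains of existence}
Let $f$ be a holomorphic germ in $(z,w)\in\C^n\times\C$. Its domain of existence $X$ is the component of the sheaf of holomorphic germs that contains $f$. It is a Riemann domain over $\C^{n+1}$, and $f$ defines a function $\hat f\in\cO(X)$. Lifts to $X$ are always understood to be continuous. Two lifts of the same map on a connected space coincide if they agree at one point. A lift of a compact subset of $\C^{n+1}$ extends to a neighborhood of that set.

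For $p\in X$ over $(z,w)$, let $R(p)\in(0,\infty]$ be the radius of the largest disc $\{z\}\times\Delta(w,r)$ that lifts through $p$. For $|v|<R(p)$, let $p+v$ be the point of the lifted disc over $(z,w+v)$; it depends continuously on $(p,v)$. Since $X$ is pseudoconvex, $-\log R$ is plurisubharmonic on $X$. For these facts see \cite{jp1}.

We also use two facts from pluripotential theory (see \cite{jp2}). The upper limit of a sequence of plurisubharmonic functions that is locally bounded above agrees with its upper regularization outside a pluripolar set. Moreover, open subsets of $\R^n$ are locally pluriregular. Thus a plurisubharmonic function that is $\le0$ on such a set outside a pluripolar subset is $\le0$ on the whole set.

\subsection{Continuation along the edge}
For $a\in A$ put $T_a:=\{\tau\in\C:\varphi(a)+e^\tau\in G\}$. This is the universal covering of $G\setminus\{\varphi(a)\}$. The next lemma is a special case of the cross theorem of Siciak \cite{si} and of the mixed cross theorem \cite[Theorem 4.1]{pn1}. We include the short proof.

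\begin{lem}\label{edge}
Let $f$ be continuable off $\varphi$, let $a\in A$, and let $K\Subset T_a$ be a domain containing a point $\tau_0$ with $\varphi(a)+e^{\tau_0}\in B$. There are a neighborhood $V$ of $a$ and a function $g$, continuous on $(V\cap(D\cup A))\times K$ and holomorphic on $(V\cap D)\times K$, such that
\[
g(z,\tau)=f(z,\varphi(a)+e^\tau)\qquad\text{for $\tau$ near $\tau_0$}.
\]
In the real case it suffices to assume {\rm (ii)} outside a pluripolar subset of $A$.
\end{lem}

\begin{proof}
Choose a simply connected domain $K_1$ with $K\Subset K_1\Subset T_a$, and a conformal map $t:K_1\to E$ with $t(\tau_0)=0$. Expand
\[
f(z,\varphi(a)+e^\tau)=\sum_m c_m(z)\,t(\tau)^m .
\]
Near $a$ the coefficients are continuous on $D\cup A$ and holomorphic on $D$, and $|c_m|\le Mr^{-m}$ for some $M$ and $r\in(0,1)$. For $a'\in A$ close to $a$ we have $\varphi(a')\notin\varphi(a)+e^{\overline{K_1}}$. By the monodromy theorem, the series with $z=a'$ converges for $|t|<1$.

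In the boundary case, (iii) gives $|c_m|\le M$ on $A$ near $a$, after enlarging $M$. The two-constants theorem gives $|c_m(z)|\le Mr^{-m\omega(z)}$, where $\omega(z)\to0$ as $z\to a$.

In the real case, the regularization of $\limsup_m\frac1m\log|c_m|$ is $\le0$ at $a$ by the facts recalled above, and Hartogs' lemma applies.

In both cases the series converges uniformly for $\tau\in K$ and $z$ near $a$.
\end{proof}

This lemma yields a \emph{normal form} near any $a_0\in A$. After an affine change of $w$ we have $\varphi(a_0)=0$ and $\Delta(0,100)\subset G$. Apply the lemma with $K\supset S$. We obtain a ball $V$ around $a_0$ with $|\varphi|<\delta$ on $V\cap A$, and a continuation
\begin{equation}\label{normal}
f_0(z,\tau)=f(z,e^\tau),\qquad z\in V\cap(D\cup A),\quad\tau\in S.
\end{equation}
The unit circle surrounds $\varphi(a)$. Hence $a\in V\cap A$ is regular if and only if
\begin{equation}\label{crit}
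f_0(a,\cdot)\text{ is $2\pi i$-periodic and }\int_0^{2\pi}f_0(a,i\theta)e^{im\theta}d\theta=0\quad(m\ge1).
\end{equation}

\begin{lem}\label{dense}
If one point of $A$ is singular, then the singular points are dense in $A$.
\end{lem}

\begin{proof}
Take $V$ so small that $V\cap D$ is a ball or a half-disc. Condition \eqref{crit} says that certain functions, holomorphic on $V\cap D$ and continuous up to $A$, vanish at $a$. If it holds on a nonempty open subset of $V\cap A$, it therefore holds on all of $V\cap A$. So the interior of the set of regular points is closed in the connected set $A$.
\end{proof}

\section{Part 1 of the proof: an approximation theorem}

Let $\Omega:=\{z\in E:y>0\}$ and $I:=(-1,1)$. We call a pair $(f,\varphi)$ \emph{normalized} if:
\begin{itemize}
\item $\varphi$ is continuous on $\partial\Omega$ and $|\varphi|\le\delta$;
\item $f$ is continuable off $\varphi|_I$, in the boundary case, with $D=\Omega$, $A=I$, $G=\Delta(0,100)$, $B=\Delta(1,1/2)$;
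\item some point of $I$ is singular;
\item $f(z,e^\tau)$ extends from a neighborhood of $\tau=0$ to a function $f_0\in\cO(\Omega\times S)$.
\end{itemize}
Put
\[
\cZ:=\{\zeta\in\cA(\Omega):\ \re\zeta\le0\text{ on }\overline\Omega,\ \ |\zeta|\le1\text{ on }\partial\Omega\setminus I\}.
\]

\begin{theorem}\label{approx}
Let $(f,\varphi)$ be normalized. For every $\zeta\in\cZ$ there is $\psi\in\cA(\Omega)$ such that
\begin{equation}\label{close}
|\varphi-\psi|\le\eta\,|e^{\zeta}|\qquad\text{on }\partial\Omega.
\end{equation}
\end{theorem}

Let $X$ be the domain of existence of $f$, and put
\[
\Pi:=\{\tau:\ |\re\tau|\le1,\ |\im\tau|\le10\}.
\]
A pair $(\psi,\zeta)\in\cA(\Omega)\times\cZ$ is \emph{admissible} if it can be joined to $(0,0)$ by a norm-continuous path in $\cA(\Omega)\times\cZ$ along which \eqref{close} holds. For such a pair we write
\[
c:=(\varphi-\psi)e^{-\zeta}\quad\text{on }\partial\Omega,\qquad\text{so that }|c|\le\eta .
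\]
The theorem will follow from three lemmas.

\begin{lem}\label{lift}
Let $(\psi,\zeta)$ be admissible. The map $(z,\tau)\mapsto(z,\psi(z)+e^{\zeta(z)+\tau})$ has a lift $\sigma:\Omega\times\Pi\to X$ with the following properties, where
\[
u(z,\tau):=-\log R(\sigma(z,\tau))+\re(\zeta(z)+\tau).
\]
{\rm 1)} For $a\in\partial\Omega$ and $\tau\in\Pi$,
\[
\limsup_{(z,\tau')\to(a,\tau)}u(z,\tau')\le\re\big(c(a)e^{-\tau}\big)+31\eta^2 .
\]
{\rm 2)} $u\le4\eta$ on $\Omega\times\Pi$.

\noindent{\rm 3)} For $a\in I$, the functions $\hat f(\sigma(z,\cdot))$ converge uniformly on $\Pi$, as $z\to a$, to an analytic continuation of $f(a,\cdot)$ along the map $\tau\mapsto\psi(a)+e^{\zeta(a)+\tau}$.
\end{lem}

\begin{proof}
Let $(\psi_s,\zeta_s)$, $0\le s\le1$, be a path as in the definition of admissibility. Put $P_s(z,\tau):=\psi_s(z)+e^{\zeta_s(z)+\tau}$. For $s=0$ the germs of $f_0$ give a lift $\sigma_0$ of $(z,P_0)$. Suppose that it has been continued to a lift $\sigma_s(z,\tau)$ on $[0,s_1]\times\Omega\times\Pi$. We show that $\sigma_{s_1}$ satisfies 1)--3) for the pair $(\psi_{s_1},\zeta_{s_1})$.

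Fix $a\in\partial\Omega$. Put $b:=\varphi(a)$ if $a\in I$, and $b:=0$ otherwise. At $z=a$ we have
\[
|(\psi_s-b)e^{-\zeta_s-\tau}|\le15\eta .
\]
For $a\in I$ this follows from \eqref{close}. For $a\notin I$ it follows from $|\psi_s(a)|\le2\eta$ and $|\zeta_s(a)|\le1$. Hence, for $z$ near $a$, we can write $P_s=b+e^{\lambda}$ with
\[
\lambda=\lambda(s,z,\tau):=\zeta_s(z)+\tau+\Log\big(1+(\psi_s(z)-b)e^{-\zeta_s(z)-\tau}\big).
\]
The values of $\lambda$ lie in a bounded subset of $\{\re\lambda\le1.1\}$. If $a\notin I$, then also $\re\lambda\ge-2.1$ and $|\im\lambda|\le11.1$.

Let $g(z,\lambda)$ be the continuation of $f(z,b+e^\lambda)$ from the point $\lambda=\Log(1-b)$. If $a\notin I$, take $g=f_0$. If $a\in I$, take the function from Lemma \ref{edge} for a large rectangle $K\subset\{\re\lambda<3\}$. For fixed $z$ near $a$, the germs of $g$ at $(z,\lambda(s,z,\tau))$, read in the variables $(z,w)$, form a lift of $(s,\tau)\mapsto(z,P_s(z,\tau))$. This lift agrees with $\sigma_s$ at $s=\tau=0$, and hence on $[0,s_1]\times\Pi$. This proves 3).

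It also shows that the disc $\Delta(P_s,|P_s-b|-\varepsilon)$ lifts through $\sigma_s(z,\tau)$, because this disc corresponds to values of $\lambda$ for which $g$ is defined. If $a\notin I$, we may take $\varepsilon=\delta$. If $a\in I$, we may take any $\varepsilon>0$, provided that $K$ is large and $z$ is close enough to $a$.

We drop the index $s_1$. At $z=a$ we have $P-\varphi(a)=e^{\zeta(a)+\tau}(1-c(a)e^{-\tau})$. For $a\notin I$ we also have $|P|-\delta\ge|P-\varphi(a)|-2\delta$ and $|e^{-\zeta(a)-\tau}|\le e^2$. In both cases, therefore,
\[
\limsup u\le-\log\big(|1-c(a)e^{-\tau}|-15\eta^2\big)\le-\log(1-q),
\]
where $q:=\re(c(a)e^{-\tau})+15\eta^2$. Since $|q|\le4\eta$, the right side is at most $q+16\eta^2$. This is 1). The function $u(\cdot,\tau)$ is subharmonic, so 2) follows from the maximum principle.

By 2), $R(\sigma_{s_1})\ge m$ on $\Omega\times\Pi$, with $m>0$ independent of $s_1$. Choose $\varepsilon_1>0$ such that $|P_s-P_{s'}|<m$ whenever $|s-s'|\le\varepsilon_1$. Then $\sigma_s:=\sigma_{s_1}+(P_s-P_{s_1})$ continues the lift to $s\le s_1+\varepsilon_1$. After finitely many steps we reach $s=1$.
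\end{proof}

The singularity enters in the next lemma. It says that two lifted discs on opposite sides of the singular point can hardly overlap.

\begin{lem}\label{lens}
In the situation of Lemma \ref{lift},
\[
u(z,i\beta)+u(z,i\beta+i\pi)\ge-400\eta^2,\qquad z\in\Omega,\quad|\beta|\le\pi .
\]
\end{lem}

\begin{proof}
Suppose that the inequality fails at $(z,\beta)$. In the fiber over $z$ use the coordinate $v:=(w-\psi(z))e^{-\zeta(z)-i\beta}$. The point $p_\theta:=\sigma(z,i\beta+i\theta)$ lies over $v=e^{i\theta}$. The disc with center $e^{i\theta}$ and radius
\[
\rho_\theta:=e^{-u(z,i\beta+i\theta)}\ge1-4\eta
\]
lifts through $p_\theta$. By assumption $\rho_0\rho_\pi>1+400\eta^2$. Consider the four discs
\[
D_0:=\Delta(1,\rho_0),\qquad D_\pi:=\Delta(-1,\rho_\pi),\qquad D_{\pm\pi/2}:=\Delta(\pm i,1-4\eta),
\]
and let $s_\theta$ be the lift of $D_\theta$ through $p_\theta$.

For $20\eta\le r\le1$ and $|\theta|\le\pi/4$ we have
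\[
|re^{i\theta}-1|^2\le1-(\sqrt2-1)r<(1-4\eta)^2 .
\]
So each $D_\theta$ contains the sector $\{20\eta\le|v|\le1,\ |\arg v-\theta|\le\pi/4\}$. For $|v|\le20\eta$ we have $|v-1||v+1|\le1+400\eta^2<\rho_0\rho_\pi$, so $v\in D_0\cup D_\pi$. Thus the four discs cover $\overline E$.

Next we check that the four lifts agree on overlaps. The overlaps are convex, so it is enough to find one point of agreement in each. By uniqueness of lifts, $s_\theta(e^{i\theta'})=p_{\theta'}$ for $|\theta'-\theta|\le\pi/4$. This gives agreement for the pairs $(s_{-\pi/2},s_0)$, $(s_0,s_{\pi/2})$ and $(s_{\pi/2},s_\pi)$.

The arc $\{20\eta e^{i\theta}:\pi/4\le\theta\le3\pi/4\}$ lies in $D_{\pi/2}$ and in $D_0\cup D_\pi$, and it meets both $D_0$ and $D_\pi$. Being connected, it contains a point of $D_0\cap D_\pi\cap D_{\pi/2}$. Hence $s_0=s_\pi$ on $D_0\cap D_\pi$. The conjugate arc likewise contains a point of $D_0\cap D_\pi\cap D_{-\pi/2}$, so $s_\pi$ agrees with $s_{-\pi/2}$. Finally, $D_{\pi/2}$ and $D_{-\pi/2}$ are disjoint.

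We have obtained a lift of $\overline E$ that takes the value $p_\theta$ at $e^{i\theta}$ for $-3\pi/4\le\theta\le5\pi/4$. In particular $p_{-3\pi/4}=p_{5\pi/4}$. Uniqueness of lifts gives
\[
\sigma(z',\tau+2\pi i)=\sigma(z',\tau)\qquad\text{for all $z'\in\Omega$, whenever }\tau,\tau+2\pi i\in\Pi .
\]
The lift of $\overline E$ extends to the fibers over all $z'$ near $z$, and on the unit circle it is still given by $\sigma$. So the holomorphic functions
\[
z'\longmapsto\int_{-3\pi/4}^{5\pi/4}\hat f\big(\sigma(z',i\beta+i\theta)\big)e^{im\theta}d\theta,\qquad m\ge1,
\]
vanish near $z$, and hence on $\Omega$.

Let $z'\to a\in I$ and use Lemma \ref{lift}, 3). The circle $|w-\psi(a)|=|e^{\zeta(a)}|$ surrounds $\varphi(a)$. We find that $f(a,\cdot)$ is single-valued along this circle, and that its integral there against every polynomial is zero. Thus every $a\in I$ is regular, a contradiction.
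\end{proof}

\begin{lem}\label{halve}
If $(\psi,\zeta)$ is admissible, there is an admissible pair $(\psi',\zeta)$ with $|\varphi-\psi'|\le\frac\eta2|e^\zeta|$ on $\partial\Omega$.
\end{lem}

\begin{proof}
Let $z_0\in\Omega$, let $g\in\cA(\Omega)$ satisfy $g(z_0)=0$ and $\|g\|\le1/2$, and let $|\beta|\le\pi$. The function $\tau(z):=i\beta-\Log(1+g(z))$ takes its values in the interior of $\Pi$. So $u(z,\tau(z))$ is subharmonic, and Lemma \ref{lift}, 1) gives
\[
u(z_0,i\beta)\le\re\Big(e^{-i\beta}\int c\,(1+g)\,d\mu_{z_0}\Big)+31\eta^2 .
\]
The constant function $\tau=i\beta+i\pi$ gives in the same way
\[
u(z_0,i\beta+i\pi)\le-\re\Big(e^{-i\beta}\int c\,d\mu_{z_0}\Big)+31\eta^2 .
\]
Adding these inequalities and using Lemma \ref{lens}, we obtain
\[
\re\Big(e^{-i\beta}\int cg\,d\mu_{z_0}\Big)\ge-462\eta^2 .
\]
Since $\beta$ is arbitrary, the hypothesis of Lemma \ref{nehari} holds with $\kappa=1000\eta^2$. Hence there is $h\in\cA(\Omega)$ with $|c-h|\le1000\,C_0\eta^2=\eta/2$. Put $\psi':=\psi+he^\zeta$. Condition \eqref{close} is convex in $\psi$, so $(\psi',\zeta)$ is admissible.
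\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
The pair $(0,0)$ is admissible, and $t\zeta\in\cZ$ for $0\le t\le1$. Suppose that $(\psi,t\zeta)$ is admissible, and take $\psi'$ from Lemma \ref{halve}. Then $(\psi',t'\zeta)$ is admissible whenever $t\le t'\le1$ and $(t'-t)\|\zeta\|\le\log2$. After finitely many steps we reach $t=1$.
\end{proof}

\section{Part 2 of the proof: prescribing the branch point}

In this section we prove a strong form of the converse, in which the slices are continued in the whole plane.

\begin{theorem}\label{example}
Let $\varphi$ be of class $\cG^2$ near $a_0\in\R^n$, with $\varphi(a_0)\ne0$. There are a neighborhood $D$ of $a_0$ in $\C^n$, a disc $B$ centered at $\varphi(a_0)/2$, and $f\in\cO(D\times B)$ with the following properties for every $a\in D\cap\R^n$:
\begin{itemize}
\item[1)] $f(a,\cdot)$ continues along every path in $\C\setminus\{0,\varphi(a)\}$ starting in $B$, and the continuation depends continuously on $a$;
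\item[2)] every branch of $f(a,\cdot)$ has a branch point of infinite order at $\varphi(a)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: Two estimates.}
The function $\varphi$ has a smooth extension $k$ to a ball $U:=\{|z-a_0|<\rho\}$ such that the functions $\partial k/\partial\bar z_j$ and their first derivatives are bounded by $Ce^{-c/|y|}$; see \cite{dy} and \cite[Section 2]{hl}. One may take
\[
k(x+iy):=\sum_\alpha\frac{\partial^\alpha\varphi(x)}{\alpha!}\,(iy)^\alpha\,\chi(M|\alpha||y|),
\]
where $\chi$ is a cut-off function equal to $1$ near $0$ and $M$ is large. Put $w_0:=\varphi(a_0)/2$. We choose $\rho$ so small that $k$ is bounded away from $0$ on $U$ and $w_0/k(z)\in\Delta(1/2,1/4)$ for $z\in U$.

Let $\lambda:E\to\C\setminus\{0,1\}$ be a universal covering with $\lambda(0)=1/2$. A local inverse of $\lambda$ at $v=\lambda(t)$ is defined on the disc with center $v$ and radius $\min(|v|,|v-1|)$, and it takes values in $E$. By Cauchy's inequality, $1/|\lambda'(t)|\le1/\min(|v|,|v-1|)$. Schottky's theorem bounds $\lambda$, $1/\lambda$ and $1/(1-\lambda)$ by $\exp(C/(1-|t|))$. Together with Cauchy's inequality, this gives
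\begin{equation}\label{schottky}
\Big|\frac{\lambda}{\lambda'}\Big|+\Big|\Big(\frac{\lambda}{\lambda'}\Big)'\Big|\le\exp\frac{C_1}{1-|t|}.
\end{equation}

\textbf{Step 2: A Stein Riemann domain.}
For small $\varepsilon>0$ put
\[
\Phi:=|y|+\varepsilon(|y|^2+|t|^2),\qquad Y:=\{(z,t)\in U\times E:\ \Phi<\varepsilon\}.
\]
The map $(z,t)\mapsto(z,w):=(z,k(z)\lambda(t))$ is a local diffeomorphism. We give $Y$ the complex structure that makes it a Riemann domain. Differentiating $\lambda(t)=w/k(z)$, we find
\[
\dbar t=\sum_jq_j(z,t)\,d\bar z_j,\qquad q_j:=-\frac{\lambda(t)}{\lambda'(t)}\,\frac1{k}\,\frac{\partial k}{\partial\bar z_j}.
\]
On $Y$ we have $|y|<2\varepsilon(1-|t|)$ and $|y|<\varepsilon$. By \eqref{schottky}, the first derivatives of $q_j$ in $(z,t)$ are bounded on $Y$ by $C\exp((2C_1\varepsilon-c)/|y|)$. They therefore tend to $0$ uniformly as $\varepsilon\to0$.

Let $\xi$ be a $(1,0)$-vector with $z$-component $\xi'$, and let $\mathcal L$ denote the complex Hessian. Since $q_j$ is holomorphic in $t$, for small $\varepsilon$ we have
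\[
|\mathcal Lt(\xi)|\le\tfrac1{10}\big(|\xi'|^2+|\xi'|\,|\partial t(\xi)|\big).
\]
Consequently,
\[
\mathcal L(|y|^2+|t|^2)(\xi)\ge\tfrac12|\xi'|^2+|\partial t(\xi)|^2-2|\mathcal Lt(\xi)|\ge0 .
\]
As $|y|$ is a convex function of $z$, the function $\Phi$ is plurisubharmonic. Hence
\[
-\log(\varepsilon-\Phi)-\log(\rho^2-|z-a_0|^2)
\]
is a continuous plurisubharmonic exhaustion of $Y$. By Oka's solution of the Levi problem for Riemann domains, $Y$ is Stein.

\textbf{Step 3: The function.}
Let $\nu_0,\nu_1,\dots$ be the inverse branches of $\lambda$ over $\Delta(1/2,1/4)$. The closed submanifold $\{w=w_0\}$ of $Y$ is the disjoint union of its relatively open subsets $Y_j:=\{t=\nu_j(w_0/k(z))\}$. By Cartan's Theorem B there is $F\in\cO(Y)$ with $F=j$ on $Y_j$ for every $j$. Near $(a_0,0)$ we may regard $F$ as a function $f$ of $(z,w)\in D\times B$.

For real $a$ the fiber of $Y$ is the whole disc $\{a\}\times E$. On it, $w=\varphi(a)\lambda(t)$ is a universal covering of $\C\setminus\{0,\varphi(a)\}$. This proves 1). The function $F(a,\cdot)$ separates the points over $w_0$, so no nontrivial deck transformation leaves it invariant. A small loop around $\varphi(a)$ has infinite order in the fundamental group, and 2) follows.
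\end{proof}

\section{Proof of the Main Theorem}

We proceed in four steps. In Step 1, the constants $C$ and $c$ are absolute.

\smallskip
\noindent\textbf{Step 1: An asymptotically holomorphic extension.}
Let $(f,\varphi)$ be normalized, and put $Q:=\{|x|<1/4,\ 0<y<1/8\}$. We claim that $\varphi|_{(-1/4,1/4)}$ has a continuous extension $k$ to $Q$, smooth in $Q$, with
\begin{equation}\label{dbar}
|k|\le1,\qquad|\partial k/\partial\bar z|\le Ce^{-c/y}.
\end{equation}

Take a Whitney partition of unity $(\chi_j)$ on $Q$, with bounded overlap, such that $|\nabla\chi_j|\le C/t_j$ and $\chi_j$ is supported in
\[
\{|x-x_j|<t_j,\ \ t_j/2<y<2t_j\},\qquad\text{where }|x_j|\le1/2 .
\]
The function
\[
\zeta_j(z):=-\frac{i}{2(z-x_j+it_j)}
\]
belongs to $\cZ$, and $\re\zeta_j\le-1/(10t_j)$ on $[x_j-2t_j,x_j+2t_j]$. Let $\psi_j$ be given by Theorem \ref{approx} for $\zeta_j$. Then $|\psi_j|\le1$. Put $k:=\sum_j\chi_j\psi_j$.

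Let $z=x+iy\in Q$ and $J:=[x-y/2,x+y/2]$. Whenever $z\in\operatorname{supp}\chi_j$, we have $|\varphi-\psi_j|\le e^{-1/(20y)}$ on $J$. The harmonic measure of $J$ at $z$ is at least an absolute constant $\omega_0>0$. For two such indices $j,l$, the two-constants theorem gives
\[
|\psi_j(z)-\psi_l(z)|\le2e^{-\omega_0/(20y)} .
\]
Since $\dbar k=\sum_j(\psi_j-\psi_l)\dbar\chi_j$ at $z$, we obtain \eqref{dbar}. The same theorem, applied to $\psi_j-\varphi(x)$, shows that $k(x+iy)\to\varphi(x)$ uniformly as $y\to0$. The claim follows.

Now consider the Cauchy transform
\[
g(z):=\frac1\pi\int_Q\frac{\partial k}{\partial\bar\xi}(\xi)\,\frac{dA(\xi)}{z-\xi}.
\]
It is continuous on $\C$, bounded by $C$, and holomorphic off $\overline Q$. Moreover, $k-g$ is holomorphic in $Q$. By \eqref{dbar}, the restriction of $g$ to $\R$ is smooth, and for $m\ge1$
\begin{equation}\label{gev}
|g^{(m)}(x)|\le C\,m!\int_0^\infty e^{-c/y}y^{-m-1}dy\le C^{m+1}(m!)^2 .
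\end{equation}

\smallskip
\noindent\textbf{Step 2: Part 1) in the boundary case.}
Fix $a_0\in A$ and pass to the normal form \eqref{normal}. Rescale a small half-disc centered at $a_0$ to $\Omega$. Extend $\varphi$ continuously to $\partial\Omega$ with $|\varphi|\le\delta$, and replace $f$ by the branch $f_0(z,\Log w)$. By Lemma \ref{dense} the resulting pair is normalized. Step 1 gives $\varphi=(k-g)+g$ near $a_0$. Hence $\varphi\in\cG^2_+(A)$.

\smallskip
\noindent\textbf{Step 3: Part 1) in the real case.}
Pass to the normal form at $a_0$, with $V=\{|z-a_0|<3\rho\}$. Let $a\in A$ be a singular point with $|a-a_0|<\rho$, and let $v\in\R^n$ be a unit vector. The functions
\[
(s,w)\mapsto f_0(a+\rho sv,\Log w),\qquad\varphi_{a,v}(s):=\varphi(a+\rho sv)
\]
give a normalized pair, after $\varphi_{a,v}$ is extended from $[-1,1]$ to $\partial\Omega$. Indeed, condition (iii) follows from Lemma \ref{edge}, and $s=0$ is singular.

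Apply Step 1 to $v$ and to $-v$. This extends $\varphi_{a,v}$ to a continuous function $k$ on $\{|x|<1/4,\ |y|<1/8\}$ that satisfies \eqref{dbar}, with $|y|$ in place of $y$, off the real axis. Let $g$ be the sum of the two Cauchy transforms. Then $k-g$ is continuous, and holomorphic off the real axis. So it is holomorphic on the whole rectangle, and it is bounded by an absolute constant. Cauchy's inequalities and \eqref{gev} give
\[
|\varphi_{a,v}^{(m)}(s)|\le C^{m+1}(m!)^2,\qquad|s|\le1/8,
\]
with $C$ independent of $a$ and $v$.

By Lemma \ref{dense} and the continuity of $\varphi$, the same estimate holds for every real $a$ with $|a-a_0|<\rho$. Thus, near $a_0$, the distributions $(v\cdot\nabla)^m\varphi$ are bounded by $C^{m+1}\rho^{-m}(m!)^2$, uniformly in $v$. By polarization, every partial derivative of order $m$ satisfies this bound with an extra factor $m^m/m!\le e^m$. Hence $\varphi\in\cG^2(A)$.

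\smallskip
\noindent\textbf{Step 4: Part 2).}
After a translation in $w$ we may assume that $\varphi(a_0)\ne0$. Put $G:=\Delta(\varphi(a_0),\frac34|\varphi(a_0)|)$. In the real case, the function of Theorem \ref{example} has the required properties once $A$, $D$ and $B$ are small enough.

In the boundary case write $\varphi=\psi+g$ near $a_0$, as in the definition of $\cG^2_+$, with $\psi(a_0)=0$. Let $f_1$ be given by Theorem \ref{example} for $g$, and put
\[
f(z,w):=f_1(z,w-\psi(z)).
\]
The slices of $f$ continue along all paths avoiding $\psi(a)$ and $\varphi(a)$, continuously in $a$, and they branch at $\varphi(a)$. For $a$ near $a_0$ we have $\psi(a)\notin G$. This completes the proof of the Main Theorem.\qed

\begin{proof}[Proof of Theorem \ref{nocont}]
Let $X$ be the domain of existence of $f$ (we may assume that $D$ is connected). For $p\in X$, let $r(p)\ge R(p)$ be the radius of convergence of the restriction of the germ $p$ to its vertical line.

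In a product chart and for fixed $w$, the function $-\log R$ is the upper regularization in $z$ of $-\log r$. So the two agree outside a pluripolar set of values of $z$. Use countably many charts and values of $w$, and the continuity of $r$ and $R$ in $w$. We obtain a pluripolar set $P_0\subset\C^n$ such that $R=r$ over every $z\notin P_0$.

By the Main Theorem, it suffices to show that $\varphi$ is continuous on a neighborhood of each $a_0\in A\setminus P_0$. We can then take for $P$ the set of points that have no such neighborhood.

Normalize so that $\varphi(a_0)=0$ and $\Delta(0,100)\subset G$. Since $R=r$ over $a_0$, every path in $\{a_0\}\times(G\setminus\{0\})$ starting in $\{a_0\}\times B$ lifts to $X$. So $f(z,e^\tau)$ continues to a function $f_0\in\cO(V\times S)$, for some ball $V$ around $a_0$. Let $\sigma_0:V\times S\to X$ be the corresponding lift.

Let $a\in V\cap A\setminus P_0$. We claim that $|\varphi(a)|\le\delta$. If $\delta<|\varphi(a)|<e^3$, then a branch of $f(a,\cdot)$ is holomorphic at $\varphi(a)$, which is impossible. If $|\varphi(a)|\ge e^3$, then $R(\sigma_0(a,0))>3$, and this inequality persists for $z$ near $a$. Then \eqref{crit} holds for all such $z$, and hence on $V$. So $a_0$ is regular, again a contradiction. This proves the claim, and it follows that
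\[
R(\sigma_0(a,i\theta))=|e^{i\theta}-\varphi(a)|,\qquad a\in V\cap A\setminus P_0 .
\]

The plurisubharmonic function
\[
H(z):=-\int_0^{2\pi}\log R(\sigma_0(z,i\theta))\,d\theta
\]
therefore vanishes on $V\cap A\setminus P_0$. Hence $H\le0$ on $V\cap A$. Let $b$ be a cluster value of $\varphi|_{A\setminus P_0}$ at a point $a\in V\cap A$. By upper semicontinuity,
\[
-\log R(\sigma_0(a,i\theta))\ge-\log|e^{i\theta}-b| .
\]
The right side has mean value zero, so equality holds for almost every $\theta$. This determines $b$. Thus $\varphi|_{V\cap A\setminus P_0}$ extends to a continuous function $\tilde\varphi$ on $V\cap A$.

By the last assertion of Lemma \ref{edge}, for every $a\in V\cap A$ the slice $f(a,\cdot)$ continues along all paths in $G\setminus\{\tilde\varphi(a)\}$. Since $a$ is singular, $\tilde\varphi(a)=\varphi(a)$. So $\varphi$ is continuous on $V\cap A$.
\end{proof}

\end{document}
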